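\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\Usl}{U_q(\mathfrak{sl}_2)}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\qi}{q^{-1}}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\oAW}{\overline{AW}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{conj}{Conjecture}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Askey--Wilson algebra and centralizers for arbitrary spins]{Askey--Wilson and Racah algebras and the centralizers of $\Usl$ for three arbitrary spins}
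\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The centralizer of $\Usl$ in the tensor product of any three finite irreducible representations is presented as a quotient of the Askey--Wilson algebra, for every $q$ that is not a root of unity. The conjecture of Cramp\'e, Vinet and Zaimi on this centralizer is settled by a necessary and sufficient condition. It holds for all spins when $q$ is transcendental or positive, and for given spins it has at most finitely many exceptions. Exceptions do occur, for infinitely many triples of spins. The corresponding conjecture for the Racah algebra is shown to be false for three spins $4$, and true for all spins once the Casimir element is fixed. Two open questions on the Askey--Wilson braid algebra are also answered.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to give generators and defining relations for the centralizer $\cC_{j_1,j_2,j_3}$ of $\Usl$ in the tensor product of three irreducible representations of arbitrary spins $j_1,j_2,j_3$.

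The Askey--Wilson algebra was introduced in \cite{Zh} and related to the recoupling of three representations of $\Usl$ in \cite{GZ}; see \cite{CFGPRV} for a review. Cramp\'e, Vinet and Zaimi \cite{CVZ} proved that it maps onto $\cC_{j_1,j_2,j_3}$. They conjectured that, for $q$ not a root of unity, the kernel is generated by certain minimal polynomials together with a relation fixing the Casimir element. They treated the spins $(s,s,s)$ with $s\leq\frac32$ and $(j,\frac12,\frac12)$, and proposed a second conjecture in which the total spin is fixed. A similar conjecture for $q=1$ and the Racah algebra had been made by Cramp\'e, Poulain d'Andecy and Vinet \cite{CPV}, who proved it when one spin is $\frac12$ and for $(s,s,s)$ with $s\leq\frac32$.

The closest later result is due to Cramp\'e, Poulain d'Andecy, Vinet and Zaimi \cite{CPVZ}. For three equal spins and generic $q$, they obtained a different presentation, which involves the braid relation and one supplementary relation that they conjectured to be redundant. We are not aware of an earlier presentation for arbitrary spins, or of a resolution of any of these conjectures.

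The present paper gives a presentation of $\cC_{j_1,j_2,j_3}$ for all spins and all $q$ not a root of unity (Theorem \ref{th:pres}). It also determines exactly when the conjecture of \cite{CVZ} is true (Theorem \ref{th:conj}). The conjecture holds for all spins if $q$ is transcendental, or positive, or outside the annulus $\frac13<|q|<3$. It does not hold in its full stated range: for three spins $1$, it fails precisely when $2q^4+q^2+2=0$. The second conjecture of \cite{CVZ} is likewise true for generic $q$ and false at some special values (Theorem \ref{th:conj2}). The conjecture of \cite{CPVZ} is proved (Theorem \ref{th:braid}), and the one of \cite{CPV} is disproved and corrected (Section \ref{sec:racah}).

Several tools come from earlier work. The tridiagonal action of one generator in the eigenbasis of another goes back to \cite{Zh}, and its formulation with idempotents is used for equal spins in \cite{CPVZ}. The finite irreducible modules of the universal Askey--Wilson algebra were classified by Huang \cite{H}. Equations \eqref{eq:sys} below were deduced from that classification in \cite{CVZ}, where they were solved by computer for equal spins. The new steps are a semisimplicity criterion, proved with traces over a local algebra, and the solution of these equations for all spins.

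The paper is organized as follows. Section \ref{sec:def} fixes the notation and states the conjectures. Section \ref{sec:R} studies a quotient $R$ of the Askey--Wilson algebra and proves the semisimplicity criterion. Section \ref{sec:irr} classifies the irreducible representations of $R$ that satisfy the Casimir relation. The presentation and the results on the conjectures of \cite{CVZ} are derived in Section \ref{sec:main}. Sections \ref{sec:braid} and \ref{sec:racah} deal with the Askey--Wilson braid algebra and the Racah algebra.

\section{Centralizer of $\Usl$ and quotients of the Askey--Wilson algebra}\label{sec:def}

This section collects the definitions and the results of \cite{CVZ} that will be needed.

\subsection{Notation}
Except in Section \ref{sec:racah}, $q$ is a non-zero complex number that is not a root of unity. Put
\[
[n]=\frac{q^n-q^{-n}}{q-\qi}\ ,\qquad \an{n}=q^n+q^{-n}\ ,\qquad \chi_j=\an{2j+1}\ ,\qquad t_j=\an{2j}\ .
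\]
For integers $m,n$, we have $\an m+\an n\neq0$, and $\an m=\an n$ only if $m=\pm n$. We call $I(u,v)=\{u,u+1,\dots,v-1\}$ an interval of length $v-u$.

A spin is an element of $\frac12\ZZ_{\geq0}$. Three spins $j_1,j_2,j_3$ are fixed throughout. Define
\begin{gather*}
\cJ(j_a,j_b)=I(|j_a-j_b|,j_a+j_b+1)\ ,\qquad \cJ(j_1,j_2,j_3)=\bigcup_{j\in\cJ(j_1,j_2)}\cJ(j,j_3)\ ,\\
\cS^k(j_a,j_b,j_c)=\cJ(j_a,j_b)\cap\cJ(j_c,k)\ ,\\
\cM(j_a,j_b,j_c)=\{\chi_\ell-\chi_j\ |\ j\in\cJ(j_a,j_b),\ \ell\in\cJ(j,j_c)\}\ .
\end{gather*}
For $\xi=(\xi_1,\xi_2,\xi_3,\xi_4)$, let
\begin{gather*}
\fa(\xi)=\xi_1\xi_2+\xi_3\xi_4\ ,\qquad \fb(\xi)=\xi_2\xi_3+\xi_1\xi_4\ ,\qquad \fc(\xi)=\xi_1\xi_3+\xi_2\xi_4\ ,\\
\omega(\xi)=\xi_1^2+\xi_2^2+\xi_3^2+\xi_4^2+\xi_1\xi_2\xi_3\xi_4-\chi_0^2\ .
\end{gather*}
Written without argument, $\fa,\fb,\fc,\omega$ are the values at $\xi=(\chi_{j_1},\chi_{j_2},\chi_{j_3},K)$.

\subsection{Askey--Wilson algebra and centralizer}
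\begin{definition}
The algebra $AW$ is generated by $A,B,D$ and a central element $K$, with relations
\begin{equation}\label{eq:AW}
\chi_0A+\frac{[B,D]_q}{q-\qi}=\fa\ ,\qquad \chi_0B+\frac{[D,A]_q}{q-\qi}=\fb\ ,\qquad \chi_0D+\frac{[A,B]_q}{q-\qi}=\fc\ ,
\end{equation}
where $[X,Y]_q=qXY-\qi YX$. The element $D'$ is defined by $\chi_0D'+[B,A]_q/(q-\qi)=\fc$.
\end{definition}
This is the algebra $AW(3)$ of \cite{CVZ} with $\alpha_i=\chi_{j_i}$. The Casimir element
\begin{equation}\label{eq:Om}
\Omega=q\fa A+\qi\fb B+q\fc D-q^2A^2-q^{-2}B^2-q^2D^2-qABD
\end{equation}
is central, and it is invariant under the \emph{cyclic shift} $(A,B,D;j_1,j_2,j_3)\mapsto(B,D,A;j_2,j_3,j_1)$ \cite{Ter}. The shift also preserves \eqref{eq:AW} and $\omega$. In what follows, $(X;a,b,c)$ runs over
\[
(A;1,2,3)\ ,\qquad (B;2,3,1)\ ,\qquad (D;3,1,2)\ .
\]

Let $M_j$ be the spin-$j$ representation of $\Usl$ and $\cC_{j_1,j_2,j_3}=\End_{\Usl}(M_{j_1}\otimes M_{j_2}\otimes M_{j_3})$. Then
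\[
\cC_{j_1,j_2,j_3}\cong\bigoplus_{k\in\cJ(j_1,j_2,j_3)}\End(V_k)\ ,
\]
where $V_k$ is the multiplicity space of $M_k$. Its dimension is denoted by $d_k$.

\begin{prop}[{\cite[Sections 3 and 4]{CVZ}}]\label{pr:known}
Sending $A,B,D$ to the intermediate Casimirs and $K$ to the total Casimir defines a surjective homomorphism $\phi:AW\to\cC_{j_1,j_2,j_3}$, and $\phi(\Omega-\omega)=0$. On $V_k$, one has $K=\chi_k$, and $X$ has the simple eigenvalues $\chi_j$, $j\in\cS^k(j_a,j_b,j_c)$.
\end{prop}

\subsection{Quotients and conjectures}
\begin{definition}
The algebra $R$ is the quotient of $AW$ by the three relations
\begin{equation}\label{eq:R}
\prod_{j\in\cJ(j_a,j_b)}(X-\chi_j)=0\ .
\end{equation}
The algebra $R_\Omega$ is the quotient of $R$ by the Casimir relation $\Omega=\omega$. The algebra $\oAW(j_1,j_2,j_3)$ is the quotient of $R_\Omega$ by
\begin{equation}\label{eq:M}
\prod_{k\in\cJ(j_1,j_2,j_3)}(K-\chi_k)=0\ ,\qquad \prod_{m\in\cM(j_a,j_b,j_c)}(K-X-m)=0\ .
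\end{equation}
For $k\in\cJ(j_1,j_2,j_3)$, the algebra $\oAW^k(j_1,j_2,j_3)$ is the quotient of $R$ by
\begin{equation}\label{eq:Sk}
K=\chi_k\ ,\qquad \prod_{j\in\cS^k(j_a,j_b,j_c)}(X-\chi_j)=0\ .
\end{equation}
\end{definition}
In \cite{CVZ}, the relations \eqref{eq:R}--\eqref{eq:Sk} for $X=D$ are also imposed on $D'$. This gives the same algebras, since $D'$ is conjugate to $D$ in $R$ (Proposition \ref{pr:tri}). Conjectures 4.1 and 4.2 of \cite{CVZ} are the following.

\begin{conj}\label{c1}
The map $\oAW(j_1,j_2,j_3)\to\cC_{j_1,j_2,j_3}$ induced by $\phi$ is an isomorphism.
\end{conj}
\begin{conj}\label{c2}
The algebra $\bigoplus_k\oAW^k(j_1,j_2,j_3)$ is isomorphic to $\cC_{j_1,j_2,j_3}$.
\end{conj}
Since $\oAW^k(j_1,j_2,j_3)$ maps onto $\End(V_k)$, Conjecture \ref{c2} says that each of these maps is injective.

\section{Structure of the algebra $R$}\label{sec:R}

We show here that injectivity of $\phi$ on a quotient of $R$ can be read off from the irreducible representations of that quotient.

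\subsection{Tridiagonal relations}
For $j\in\cJ(j_1,j_2)$, let $e_j\in R$ be the spectral idempotent of $A$ for the eigenvalue $\chi_j$. Put $e_j=0$ for all other $j$. Write $B_{i,j}=e_iBe_j$, $D_{i,j}=e_iDe_j$ and
\[
T_j=B_{j,j}\ ,\qquad S_j=D_{j,j}\ ,\qquad U_j=B_{j,j+1}B_{j+1,j}\ ,\qquad L_j=B_{j,j-1}B_{j-1,j}\ .
\]
Let $\nu_j=(q-\qi)^4[2j-1][2j]^2[2j+1]$, which is non-zero for $j\geq1$. Finally, consider the following polynomial with central coefficients:
\[
\Phi(t)=(t^2-4)(t^2-\fa t+\Omega+\chi_0^2-4)-\fb\fc\,t+\fb^2+\fc^2\ .
\]
Whenever $(\fa,\fb,\fc)=(\fa(\xi),\fb(\xi),\fc(\xi))$, expanding gives the Fricke-type identity
\begin{equation}\label{eq:F}
\begin{split}
\Phi(t)={}&(t^2-\xi_1\xi_2t+\xi_1^2+\xi_2^2-4)(t^2-\xi_3\xi_4t+\xi_3^2+\xi_4^2-4)\\
&+(\Omega-\omega(\xi))(t^2-4)\ .
\end{split}
\end{equation}
If $\xi_1=\an m$ and $\xi_2=\an n$, the first quadratic factor is $(t-\an{m+n})(t-\an{m-n})$. The second one factors in the same way.

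\begin{prop}\label{pr:tri}
In $R$, one has $B_{i,j}=0$ for $|i-j|>1$, and $D'$ is conjugate to $D$. Moreover, for $j\in\cJ(j_1,j_2)$,
\begin{gather}
(\chi_j\pm\chi_0)(T_j\pm S_j)=(\fc\pm\fb)e_j\ ,\label{eq:TS}\\
\nu_jL_j=\Phi(t_j)e_j\ ,\qquad \nu_{j+1}U_j=\Phi(t_{j+1})e_j\ .\label{eq:LU}
\end{gather}
\end{prop}
\begin{proof}
Multiply the last two relations of \eqref{eq:AW} by $e_i$ on the left and $e_j$ on the right. For $i\neq j$, eliminating $D_{i,j}$ gives $(\chi_i-\chi_{j+1})(\chi_i-\chi_{j-1})B_{i,j}=0$. Hence $B_{i,j}=D_{i,j}=0$ for $|i-j|>1$. One also finds
\begin{equation}\label{eq:Doff}
D_{j+1,j}=-q^{2j+2}B_{j+1,j}\ ,\qquad D_{j,j+1}=-q^{-2j-2}B_{j,j+1}\ .
\end{equation}
The element $D'$ has the same diagonal blocks as $D$ and satisfies \eqref{eq:Doff} with $q$ replaced by $\qi$. Thus $D'=gDg^{-1}$, where $g=\sum g_je_j$ and the non-zero scalars $g_j$ obey $g_{j+1}=q^{-4j-4}g_j$.

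For $i=j$, we get
\begin{equation}\label{eq:diag}
\chi_0T_j+\chi_jS_j=\fb e_j\ ,\qquad \chi_0S_j+\chi_jT_j=\fc e_j\ .
\end{equation}
This proves \eqref{eq:TS} and shows that $T_j$ and $S_j$ commute.

Now multiply the first relation of \eqref{eq:AW}, and also \eqref{eq:Om}, by $e_j$ on both sides. Using \eqref{eq:Doff}, and \eqref{eq:diag} to remove $\fb$ and $\fc$, we obtain
\begin{align*}
[2j+3]U_j-[2j-1]L_j&=T_jS_j+(\chi_0\chi_j-\fa)e_j\ ,\\
q^{2j+1}[2j+3]U_j-q^{-2j-1}[2j-1]L_j&=\frac{(\Omega-q\chi_j\fa+q^2\chi_j^2)e_j-T_j^2-S_j^2-\qi\chi_jT_jS_j}{q-\qi}\ .
\end{align*}
These two linear equations imply
\begin{align*}
(q-\qi)^2[2j-1][2j+1]L_j&=(t_j^2-\fa t_j+\Omega+\chi_0^2-4)e_j-(T_j^2+S_j^2+t_{j+1}T_jS_j)\ ,\\
(q-\qi)^2[2j+1][2j+3]U_j&=(t_{j+1}^2-\fa t_{j+1}+\Omega+\chi_0^2-4)e_j-(T_j^2+S_j^2+t_jT_jS_j)\ .
\end{align*}
Let $\{t,t'\}=\{t_j,t_{j+1}\}$. Since $(t\pm2)(t'\pm2)=(\chi_j\pm\chi_0)^2$, relation \eqref{eq:TS} gives
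\begin{align*}
(t^2-4)(T_j^2+S_j^2+t'T_jS_j)&=\tfrac14(t^2-4)\big((t'+2)(T_j+S_j)^2-(t'-2)(T_j-S_j)^2\big)\\
&=(\fb\fc\,t-\fb^2-\fc^2)e_j\ .
\end{align*}
As $t_j^2-4=(q-\qi)^2[2j]^2$, we arrive at \eqref{eq:LU}. No division by $\chi_j-\chi_0$ was made, so $j=0$ is included.
\end{proof}

For $j>0$, relation \eqref{eq:TS} expresses $T_j$ as $e_j$ times a polynomial in $K$. It does not determine $T_0$.

\subsection{Finite irreducible representations}
\begin{prop}\label{pr:irr}
Let $V$ be an irreducible representation of $R$ of finite dimension $N$.
\begin{enumerate}
\item[(i)] The eigenvalues of $A$, $B$, $D$ are simple. They are the $\chi_j$ with $j$ in three intervals $I(u,v)$, $I(u',v')$, $I(u'',v'')$ of length $N$. On $V$, one has $\Phi(t_v)=0$ and $\Phi(t_j)\neq0$ for $j\in I(u+1,v)$.
\item[(ii)] Let $x=u+v$, $y=u'+v'$, $z=u''+v''$ and $\xi=(\an x,\an N,\an y,\an z)$. On $V$,
\begin{equation}\label{eq:sys}
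\fa=\fa(\xi)\ ,\qquad \fb=\fb(\xi)\ ,\qquad \fc=\fc(\xi)\ ,
\end{equation}
and the four roots of $\Phi$ are $t_u$, $t_v$, $t_{(y-z)/2}$, $t_{(y+z)/2}$.
\item[(iii)] Up to isomorphism, $V$ is determined by $u,v$ and the value of $K$ if $u>0$. If $u=0$, it is determined by these data and $y$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) The elements $K$ and $\Omega$ act as scalars. Let $u$ be minimal with $e_uV\neq0$, and let $w_u\in e_uV$ be an eigenvector of $T_u$. Put $w_{j+1}=B_{j+1,j}w_j$, and let $v$ be the first index with $w_v=0$. By Proposition \ref{pr:tri}, each $w_j$ is an eigenvector of $T_j$, and
\begin{equation}\label{eq:act}
Bw_j=w_{j+1}+T_jw_j+\nu_j^{-1}\Phi(t_j)w_{j-1}\ ,
\end{equation}
the last term being absent for $j=u$. The $w_j$ with $j\in I(u,v)$ therefore span a subrepresentation, so they form a basis of $V$. From $U_{v-1}w_{v-1}=0$ we get $\Phi(t_v)=0$. If $\Phi(t_j)$ vanished for some $j\in I(u+1,v)$, then $w_j,\dots,w_{v-1}$ would span a proper subrepresentation. The claims on $B$ and $D$ follow by the cyclic shift.

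(ii) Summing geometric series gives $\tr A=[N]\an x$, $\tr B=[N]\an y$ and $\tr D=[N]\an z$. Next,
\[
\frac{q-\qi}{\chi_j\pm\chi_0}=\frac1{q^{2j}\pm1}-\frac1{q^{2j+2}\pm1}\ ,\qquad\text{so}\qquad
\sum_{j\in I(u,v)}\frac1{\chi_j\pm\chi_0}=\frac{[N]}{\an x\pm\an N}\ ,
\]
where $u>0$ is assumed for the minus sign. By \eqref{eq:TS},
\begin{equation}\label{eq:tr}
(\an x\pm\an N)\tr(B\pm D)=[N](\fc\pm\fb)\ .
\end{equation}
This remains true for the minus sign and $u=0$, since then $x=N$ and \eqref{eq:TS} gives $\fb=\fc$. The last two equations of \eqref{eq:sys} follow, and the first is obtained by the cyclic shift. Evaluating \eqref{eq:F} at $t_v=\an{x+N}\neq\pm2$ gives $\Omega=\omega(\xi)$. Then \eqref{eq:F} gives the roots of $\Phi$.

(iii) The equation $\Phi(t_v)=0$ determines $\Omega$ from $K$ and $v$. Hence all the coefficients in \eqref{eq:act} are determined, except $T_0$ when $u=0$. That one is fixed by $\tr B=[N]\an y$.
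\end{proof}

\begin{rem}\label{rem:Om}
Suppose that $K=\chi_k$ on $V$ and that $v$ is one of $|j_1-j_2|$, $j_1+j_2+1$, $|j_3-k|$, $j_3+k+1$. Evaluating \eqref{eq:F} at $t_v$, with $\xi=(\chi_{j_1},\chi_{j_2},\chi_{j_3},\chi_k)$, shows that $\Omega=\omega$ on $V$.
\end{rem}

In the converse direction, we use Huang's modules $V_{N-1}(q^x,q^y,q^z)$ \cite[Section 4.1 and Lemma 4.3]{H}. For any integers $N\geq1$ and $x,y,z$, they provide $N\times N$ matrices $A,B,D$ satisfying \eqref{eq:AW} with right-hand sides $\fa(\xi),\fb(\xi),\fc(\xi)$, where $\xi=(\an x,\an N,\an y,\an z)$. The characteristic roots of $A$ are $\an{x-N+1+2i}$ for $0\leq i<N$, and those of $B$ and $D$ are obtained by replacing $x$ with $y$ and $z$. In the following situation these roots are distinct, so that \eqref{eq:R} holds.

\begin{prop}\label{pr:H}
Suppose that three intervals of length $N$, contained respectively in $\cJ(j_1,j_2)$, $\cJ(j_2,j_3)$, $\cJ(j_1,j_3)$, satisfy \eqref{eq:sys} for some value of $K$. Then $R$ has an $N$-dimensional representation with this value of $K$ in which the spectra of $A,B,D$ are given by these intervals.
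\end{prop}

\subsection{Semisimplicity}
\begin{prop}\label{pr:fin}
The algebra $R$ is finite-dimensional.
\end{prop}
\begin{proof}
Relations \eqref{eq:AW} reorder any word in $A,B,D$ up to shorter words, and \eqref{eq:R} bounds the exponents. So $R$ is a finitely generated $\CC[K]$-module. By the first equation of \eqref{eq:sys}, $K$ takes only finitely many values in finite irreducible representations. For any other value $\lambda$, the finite-dimensional algebra $R/(K-\lambda)$ has no irreducible representation, so it is zero. The $\CC[K]$-module $R$ thus has rank zero.
\end{proof}

\begin{prop}\label{pr:ss}
Let $Q$ be a quotient of $R$ such that $K$ takes different values in non-isomorphic irreducible representations of $Q$. Then $Q$ is semisimple. In particular, if $\phi$ factors through a quotient $Q$ of $R$, then $Q\to\cC_{j_1,j_2,j_3}$ is an isomorphism if and only if the $V_k$ are the only irreducible representations of $Q$.
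\end{prop}
\begin{proof}
Decomposing $Q$ into generalized eigenspaces of $K$, we may assume that it has a single irreducible representation $V$. We use the notation of Proposition \ref{pr:irr}. For $j\notin I(u,v)$, the idempotent $e_j$ annihilates $V$, so it is nilpotent and hence zero. For $j\in I(u+1,v)$, the central element $\Phi(t_j)$ is non-zero on $V$, so it is invertible. By \eqref{eq:LU}, the elements
\[
f_j=B_{j,j-1}\ ,\qquad h_j=\nu_j\Phi(t_j)^{-1}B_{j-1,j}
\]
satisfy $f_jh_j=e_j$ and $h_jf_j=e_{j-1}$. They therefore generate a system of matrix units, which identifies $Q$ with the algebra of $N\times N$ matrices over $E=e_uQe_u$.

The algebra $E$ is generated by the entries of $A$, $B$ and $K$. The entries of $B$ are $0$, $1$, $\Phi(t_j)/\nu_j$ and $T_j$, so $E$ is generated by $K$, $\Omega$ and $T_u$. Thus $E$ is commutative. It is also local, since it has only one irreducible representation.

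An idempotent matrix over $E$ has a free image, so its $E$-valued trace is an integer. By \eqref{eq:R}, $B$ and $D$ are complex linear combinations of idempotents. Their $E$-valued traces therefore lie in $\CC$. Identity \eqref{eq:tr} with the plus sign holds over $E$, by the same proof. Since
\[
\fb+\fc=(\chi_{j_1}+\chi_{j_2})(\chi_{j_3}+K)\ ,
\]
it follows that $K\in\CC$. The entries $T_j$ with $j>0$ are then in $\CC$, and if $u=0$, so is $T_0$ because $\tr B\in\CC$. Finally, $U_{v-1}=0$ gives $\Phi(t_v)=0$ in $E$, whence $\Omega\in\CC$. So $E=\CC$ and $Q\cong\End(V)$.

The last statement follows because the values $\chi_k$ are distinct.
\end{proof}

\section{Finite irreducible representations of $R_\Omega$}\label{sec:irr}

We now list the irreducible representations of $R_\Omega$, including those that do not come from the centralizer. Put
\[
\cK(j_a,j_b,j_c)=\{k\in j_1+j_2+j_3+\ZZ\ |\ -\tfrac12\leq k<j_a+j_b-j_c\}\ .
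\]

\begin{thm}\label{th:class}
If $j_3\geq j_1,j_2$ and $k\in\cK(j_1,j_2,j_3)$, there is a unique irreducible representation $W_k^A$ of $R_\Omega$ in which $K=\chi_k$ and the intervals of $A,B,D$ are
\begin{equation}\label{eq:W}
I(j_3+k+1,\,j_1+j_2+1)\ ,\qquad I(j_3-j_2,\,j_1-k)\ ,\qquad I(j_3-j_1,\,j_2-k)\ .
\end{equation}
The cyclic shift gives representations $W_k^B$ if $j_1\geq j_2,j_3$, and $W_k^D$ if $j_2\geq j_1,j_3$. Every irreducible representation of $R_\Omega$ is isomorphic to some $V_k$ or some $W_k^X$.
\end{thm}
\begin{proof}
Let $V$ be an irreducible representation of $R_\Omega$, with the notation of Proposition \ref{pr:irr}.

\emph{Step 1: the roots of $\Phi$.} Write $K=\kappa+\kappa^{-1}$. By \eqref{eq:F} and the Casimir relation, $q^{2j_3+1}\kappa+q^{-2j_3-1}\kappa^{-1}$ is a root of $\Phi$. The numbers $u$, $v$, $\frac{y-z}2=u'-u''$ and $\frac{y+z}2=u'+u''+N$ all lie in $j_1+j_2+\ZZ$. By Proposition \ref{pr:irr}(ii), it follows that $K=\chi_k$ with $k\in j_1+j_2+j_3+\ZZ$. Since $\chi_k=\chi_{-1-k}$, we may take $k\geq-\frac12$. Comparing the two factorizations of $\Phi$ gives the equality of multisets
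\begin{equation}\label{eq:multi}
\{|j_1-j_2|,\ j_1+j_2+1,\ |j_3-k|,\ j_3+k+1\}=\left\{u,\ v,\ \tfrac{|y-z|}2,\ \tfrac{y+z}2\right\}.
\end{equation}
Put $\tau=j_1+j_2+j_3+k+2$ and $\rho_X=|j_a-j_b|+|j_c-k|$. Since $|j_c-k|\leq j_c+k+1$, we have $\rho_X<\tau$. Summing the elements of \eqref{eq:multi} gives
\begin{equation}\label{eq:sum}
x+\max(y,z)=\tau+\rho_A\ .
\end{equation}
The cyclic shifts of \eqref{eq:multi} and \eqref{eq:sum} hold as well.

\emph{Step 2: three positions.} We have $|j_1-j_2|\leq u<v\leq j_1+j_2+1$. By Proposition \ref{pr:irr}(i), no element of \eqref{eq:multi} lies strictly between $u$ and $v$. So exactly one of the following occurs.
\begin{itemize}
\item $A$ is \emph{low}: $v\leq|j_3-k|$. Then $u=|j_1-j_2|$ and $x\leq\rho_A$.
\item $A$ is \emph{high}: $u\geq j_3+k+1$. Then $v=j_1+j_2+1$ and $x\geq\tau$.
\item $A$ is \emph{middle}: $|j_3-k|\leq u<v\leq j_3+k+1$. Then $k\geq0$, $I(u,v)=\cS^k(j_1,j_2,j_3)$ and $k\in\cJ(j_1,j_2,j_3)$.
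\end{itemize}
The same words apply to $B$ and $D$ through the cyclic shift.

\emph{Step 3: some generator is middle.} We may assume that it is $A$. Then $V$ and $V_k$ have the same $K$, $u$ and $v$. If $u=0$, the left side of \eqref{eq:multi} contains $0$ twice. This forces $y=z$, and \eqref{eq:sum} then shows that $y$ is the same for $V$ and $V_k$. In all cases $V\cong V_k$ by Proposition \ref{pr:irr}(iii).

\emph{Step 4: no generator is middle.} If $A$ is low, then \eqref{eq:sum} gives $\max(y,z)\geq\tau$, so $B$ and $D$ are not both low. Hence some generator is high, and we may assume that it is $A$. Now \eqref{eq:sum} gives $\max(y,z)\leq\rho_A<\tau$, so $B$ and $D$ are low.

Suppose that $u>j_3+k+1$. Then $u=|j_1-j_2|$. If $j_1>j_2$, we get $u''\geq j_1-j_3>j_2+k+1$, so $D$ is high. If $j_2>j_1$, then $B$ is high in the same way. Both are impossible. Therefore $u=j_3+k+1$, $x=\tau$ and $N=j_1+j_2-j_3-k$.

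The shift of \eqref{eq:sum} now gives $y=\rho_B$. As $u'=|j_2-j_3|$, we get $v'=|j_1-k|$, so
\[
N=|j_1-k|-|j_2-j_3|=j_1+j_2-j_3-k\ .
\]
If $k>j_1$, adding the two expressions gives $2N=j_2-j_3-|j_2-j_3|\leq0$, which is absurd. Thus $k\leq j_1$ and $|j_2-j_3|=j_3-j_2$. The same argument for $D$ gives $v''=j_2-k$ and $j_3\geq j_1$. So $k\in\cK(j_1,j_2,j_3)$ and the intervals are \eqref{eq:W}. Since $u>0$, there is at most one such $V$.

\emph{Step 5: existence.} Let $j_3\geq j_1,j_2$ and $k\in\cK(j_1,j_2,j_3)$. The intervals \eqref{eq:W} lie in the required sets $\cJ$, and they have
\[
N=j_1+j_2-j_3-k\ ,\quad x=\tau\ ,\quad y=j_1-j_2+j_3-k\ ,\quad z=-j_1+j_2+j_3-k\ .
\]
Using $\an m\an n=\an{m+n}+\an{m-n}$, one sees that the two sides of each equation of \eqref{eq:sys} consist of the same four terms when $K=\chi_k$. Take the representation given by Proposition \ref{pr:H}, and its composition factor in which $A$ has the eigenvalue $\chi_{j_1+j_2}$. This factor satisfies $\Omega=\omega$ by Remark \ref{rem:Om}, and $A$ is high in it. By Steps 3 and 4, it is the required $W_k^A$.
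\end{proof}

Note that $\chi_{j_a+j_b}$ is an eigenvalue of $X$ on $W_k^X$, but not on the representations $W_k^Y$ with $Y\neq X$.

\section{Presentation of the centralizer $\cC_{j_1,j_2,j_3}$}\label{sec:main}

By Proposition \ref{pr:ss} and Theorem \ref{th:class}, a set of elements of the kernel of $R_\Omega\to\cC_{j_1,j_2,j_3}$ generates this kernel if and only if each $W^X_k$ is excluded by one of them. We now draw the consequences.

\subsection{Defining relations for all $q$}
Define
\begin{equation}\label{eq:Z}
Z_X=\prod_{j\in\cJ(j_a,j_b)\setminus\{j_a+j_b\}}(X-\chi_j)\prod_{k\in\cJ(j_a+j_b,\,j_c)}(K-\chi_k)\ .
\end{equation}

\begin{thm}\label{th:pres}
For all spins and all $q$ not a root of unity, $\cC_{j_1,j_2,j_3}$ is isomorphic to the quotient of $AW$ by the three relations \eqref{eq:R}, the relation $\Omega=\omega$, and the relations $Z_X=0$ for those $(X;a,b,c)$ such that
\[
\max(j_a,j_b)\leq j_c<j_a+j_b\ .
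\]
None of these relations $Z_X=0$ can be omitted. In particular, $R_\Omega\cong\cC_{j_1,j_2,j_3}$ if and only if the largest spin is at least the sum of the other two.
\end{thm}
\begin{proof}
If $\chi_{j_a+j_b}$ is an eigenvalue of $X$ on $V_k$, then $k\in\cJ(j_a+j_b,j_c)$. Hence $\phi(Z_X)=0$. The stated inequalities are exactly the condition for at least one $W_k^X$ to exist. On $W_k^X$, the element $X$ has the eigenvalue $\chi_{j_a+j_b}$ and $k<j_a+j_b-j_c$, so $Z_X\neq0$. The other two elements $Z_Y$ vanish on $W_k^X$, by the observation that ends Section \ref{sec:irr}.
\end{proof}

\subsection{Validity of Conjecture \ref{c1}}
By the cyclic shift, we may assume in this subsection that $j_3\geq j_1,j_2$.

\begin{thm}\label{th:conj}
Conjecture \ref{c1} is false if and only if there is $k\in\cK(j_1,j_2,j_3)$ with $k\geq0$ such that
\begin{equation}\label{eq:exc}
\begin{aligned}
\chi_k-\chi_j&\in\cM(j_1,j_2,j_3)&&\text{for all } j\in I(j_3+k+1,\,j_1+j_2+1)\ ,\\
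\chi_k-\chi_j&\in\cM(j_2,j_3,j_1)&&\text{for all } j\in I(j_3-j_2,\,j_1-k)\ ,\\
\chi_k-\chi_j&\in\cM(j_3,j_1,j_2)&&\text{for all } j\in I(j_3-j_1,\,j_2-k)\ .
\end{aligned}
\end{equation}
\end{thm}
\begin{proof}
We must decide whether some $W_k^X$ satisfies \eqref{eq:M}. The first relation of \eqref{eq:M} excludes $k=-\frac12$. It holds for every other $k\in\cK(j_1,j_2,j_3)$, since $j_3+k\in\cS^k(j_1,j_2,j_3)$. On $W_k^A$, the remaining relations are equivalent to \eqref{eq:exc}. If $W_k^B$ or $W_k^D$ exists, then $j_1=j_3$ or $j_2=j_3$ respectively. Because $\cM(j_a,j_b,j_c)=\cM(j_b,j_a,j_c)$, these representations lead to the same three conditions in another order.
\end{proof}

\begin{coro}\label{co:good}
If $j_3>j_1+j_2-1$, Conjecture \ref{c1} is true for all $q$. For any given spins, it fails for at most finitely many values of $q$. These values are algebraic, are not positive real numbers, and satisfy $\frac13<|q|<3$.
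\end{coro}
\begin{proof}
In the first case there is no $k\geq0$ in $\cK(j_1,j_2,j_3)$. In general, the first line of \eqref{eq:exc}, taken at its largest index, requires
\begin{equation}\label{eq:coinc}
\chi_{j_1+j_2}-\chi_k=\chi_j-\chi_\ell\qquad\text{for some } j\in\cJ(j_1,j_2),\ \ell\in\cJ(j,j_3)\ .
\end{equation}
For $q>0$ and $q\neq1$, the function $r\mapsto\chi_r$ is strictly increasing and convex on $r\geq0$. Let $j'=\max(j,j_3)$. Then $j'\leq j_1+j_2$ and $\ell\geq j'-j_3$, so
\begin{equation}\label{eq:convex}
\chi_j-\chi_\ell\leq\chi_{j'}-\chi_{j'-j_3}\leq\chi_{j_1+j_2}-\chi_{j_1+j_2-j_3}<\chi_{j_1+j_2}-\chi_k\ .
\end{equation}
Thus \eqref{eq:coinc} fails for positive $q$. In particular, it is a non-trivial Laurent polynomial equation in $q$. It is invariant under $q\mapsto\qi$, and its coefficients are integers of modulus at most $2$. Cauchy's bound on the roots gives $\frac13<|q|<3$. For given spins there are finitely many such equations.
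\end{proof}

\begin{prop}\label{pr:cex}
For every integer $n\geq0$, Conjecture \ref{c1} fails for the spins $(2n+1,2n+1,3n+1)$ at some $q$ that is not a root of unity. For the spins $(1,1,1)$, it fails exactly when $2q^4+q^2+2=0$.
\end{prop}
\begin{proof}
Take $k=n$. The representation $W_k^A$ has dimension one, with $A=\chi_{4n+2}$ and $B=D=K=\chi_n$. The last two conditions of \eqref{eq:exc} ask that $0\in\cM(2n+1,3n+1,2n+1)$, which is true (take $j=\ell=3n+1$). Since $\chi_{4n+2}-\chi_{4n+1}\in\cM(2n+1,2n+1,3n+1)$, the first condition holds as soon as
\[
2\chi_{4n+2}-\chi_{4n+1}-\chi_n=0\ .
\]
After multiplication by $q^{8n+5}$, the left side is a polynomial over $\ZZ$ with leading coefficient $2$ and some odd coefficients. One of its roots is therefore not an algebraic integer, and so not a root of unity.

For $n=0$, the only candidate is $k=0$, and the condition is
\[
\chi_0-\chi_2\in\{0,\ \pm(\chi_1-\chi_0),\ \pm(\chi_2-\chi_1),\ \chi_3-\chi_2\}\ .
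\]
Four of these equalities would force two distinct $\chi_j$ to coincide. By $\chi_j-\chi_0=(q-\qi)^2[j][j+1]$, the other two are $[3]=-1$ and $2[3]=1$. The first means $q^2=-1$, which is excluded. The second is $2q^4+q^2+2=0$, whose roots are not algebraic integers.
\end{proof}

\begin{rem}
The case $(1,1,1)$ was established in \cite[Section 7]{CVZ} by a symbolic computation. Proposition \ref{pr:cex} shows that four values of $q$ must be removed from that statement.
\end{rem}

\subsection{Validity of Conjecture \ref{c2} and role of the Casimir relation}
The algebra $\oAW^k(j_1,j_2,j_3)$ is defined without the relation $\Omega=\omega$. It is therefore not a priori a quotient of $\oAW(j_1,j_2,j_3)$, and it needs a separate discussion.

\begin{thm}\label{th:conj2}
Let $k\in\cJ(j_1,j_2,j_3)$.
\begin{enumerate}
\item[(i)] For all $q$, the quotient of $\oAW^k(j_1,j_2,j_3)$ by $\Omega=\omega$ is $\End(V_k)$.
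\item[(ii)] One has $\oAW^k(j_1,j_2,j_3)\cong\End(V_k)$ if and only if \eqref{eq:sys}, with $K=\chi_k$, has no solution by three intervals of length $N<d_k$ contained in the respective sets $\cS^k(j_a,j_b,j_c)$.
\item[(iii)] For given spins, except for finitely many algebraic values of $q$ with $\frac15<|q|<5$, Conjecture \ref{c2} is true, and Conjecture \ref{c1} is true even with the relation $\Omega=\omega$ omitted.
\end{enumerate}
\end{thm}
\begin{proof}
(i) The representation $W_k^X$ violates \eqref{eq:Sk}, since $X$ is high in it. Only $V_k$ remains, and Proposition \ref{pr:ss} applies.

(ii) If a solution exists, Proposition \ref{pr:H} gives a representation of dimension less than $d_k$, so the algebra is not $\End(V_k)$. If there is none, every irreducible representation has $I(u,v)=\cS^k(j_1,j_2,j_3)$. It then satisfies $\Omega=\omega$ by Remark \ref{rem:Om}, and it is $V_k$ by (i). We conclude with Proposition \ref{pr:ss}.

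(iii) Let $V$ be an irreducible representation of $R$ with $K=\chi_k$. The first equation of \eqref{eq:sys} says that $\sum_r t_r$ is the same over the two multisets displayed in \eqref{eq:multi}. If these multisets differ, this is a non-trivial Laurent polynomial equation in $q$, invariant under $q\mapsto\qi$. Its coefficients are integers of modulus at most $4$, because each multiset contains $0$ at most twice. There are finitely many such equations, and their roots satisfy $\frac15<|q|<5$. For any other $q$ the multisets agree, so $\Omega=\omega$ on $V$ by Remark \ref{rem:Om}. Both claims now follow from (i), Corollary \ref{co:good} and Proposition \ref{pr:ss}.
\end{proof}

Exceptions to Conjecture \ref{c2} do exist. Take $j_1=j_2=j_3=k=\frac32$, for which $d_k=4$, and put $p=q^2+q^{-2}$. The scalars $A=B=D=\chi_1$ define a representation of $\oAW^k$ when
\[
2\chi_{3/2}^2-\chi_1^2-\chi_0\chi_1=(p-2)(p+1)(2p^2+p-4)=0\ .
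\]
If $2p^2+p-4=0$, then $p$ is not an algebraic integer, so $q$ is not a root of unity, and Conjecture \ref{c2} fails.

\section{Identical spins and Askey--Wilson braid algebra}\label{sec:braid}

In this section, $j_1=j_2=j_3=s$ and $q$ is an indeterminate, as in \cite{CPVZ}. The algebras are defined over $\mathbb{Q}(q)$, so $q$ may be regarded as a transcendental complex number.

\begin{definition}[\cite{CPVZ}]
Consider the algebra generated by $\sigma_1,\sigma_2$ with
\[
\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2\ ,\qquad \prod_{r=0}^{2s}\big(\sigma_i-(-1)^rq^{r(r+1)}\big)=0\ .
\]
Let $e_i^{(r)}$ be the spectral idempotents of $\sigma_i$ and $g_i=\sum_r\chi_re_i^{(r)}$. The Askey--Wilson braid algebra $AWB_3^s(q)$ is the quotient in which $(A,B,D)=(g_1,g_2,\sigma_1g_2\sigma_1^{-1})$ satisfies \eqref{eq:AW} for a central element $K$.
\end{definition}

It is proved in \cite[Section 2 and following]{CPVZ} that the quotient of $AWB_3^s(q)$ by $\Omega=\omega$ and $e_1^{(0)}g_2e_1^{(0)}=(\chi_s^2/\chi_0)e_1^{(0)}$ is $\cC_{s,s,s}$. The authors conjecture that the second relation is redundant, and they ask whether $AWB_3^s(q)$ is finite-dimensional.

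\begin{thm}\label{th:braid}
The algebra $AWB_3^s(q)$ is finite-dimensional, and its quotient by the single relation $\Omega=\omega$ is isomorphic to $\cC_{s,s,s}$.
\end{thm}
\begin{proof}
Each $\sigma_i$ is a polynomial in $g_i$, so $AWB_3^s(q)$ is a quotient of $R$. It is finite-dimensional by Proposition \ref{pr:fin}. The braid relation gives $g_2=\sigma_1\sigma_2g_1(\sigma_1\sigma_2)^{-1}$, so $A,B,D$ are conjugate. On $W_k^X$, only one of them has the eigenvalue $\chi_{2s}$. Hence the irreducible representations of the quotient by $\Omega=\omega$ are among the $V_k$. By Proposition \ref{pr:ss}, this quotient has dimension at most $\dim\cC_{s,s,s}$, and it maps onto $\cC_{s,s,s}$.
\end{proof}

\section{The case $q=1$ and Racah algebra}\label{sec:racah}

We finally consider the centralizer of $\mathfrak{sl}_2$. In this section, $\chi_j$ is replaced everywhere by $\lambda_j=j(j+1)$, and $\{X,Y\}=XY+YX$.

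\subsection{Counterexample for three spins $4$}
The Racah algebra is generated by $A$, $B$ and a central element $K$. Put
\[
\Sigma=\lambda_{j_1}+\lambda_{j_2}+\lambda_{j_3}+K\ ,\qquad D=\Sigma-A-B\ ,\qquad \delta_X=(\lambda_{j_a}-\lambda_{j_b})(\lambda_{j_c}-K)\ ,
\]
and $F=[A,B]=[B,D]=[D,A]$. Note that $\delta_A+\delta_B+\delta_D=0$. The defining relations are
\begin{equation}\label{eq:Rac}
[F,A]=\{A,D-B\}+2\delta_A\ ,\qquad [F,B]=\{B,A-D\}+2\delta_B\ .
\end{equation}
They imply $[F,D]=\{D,B-A\}+2\delta_D$, so they are invariant under the cyclic shift. It is shown in \cite{CPV} that this algebra maps onto the centralizer, with the spectra of Proposition \ref{pr:known}. Conjecture 2.1 of \cite{CPV} states that the kernel is generated by \eqref{eq:R} and \eqref{eq:M}.

\begin{prop}
The conjecture of \cite{CPV} is false for $j_1=j_2=j_3=4$.
\end{prop}
\begin{proof}
Take $A=B=K=30=\lambda_5$. Then $\Sigma=90$, $D=30$ and $F=\delta_X=0$, so \eqref{eq:Rac} holds. Relations \eqref{eq:R} and \eqref{eq:M} hold too, because $5$ belongs to $\cJ(4,4)$ and to $\cJ(5,4)$, which also gives $0\in\cM(4,4,4)$. This is a representation of dimension one with $K=\lambda_5$, whereas $d_5=8$.
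\end{proof}

\subsection{Corrected presentation}
The missing relation fixes the Casimir element of the Racah algebra, which is studied in \cite{BH,CGPV}. We use the following normalization. With $\mu_i=\lambda_{j_i}+\frac14$ for $i=1,2,3$ and $\mu_4=K+\frac14$, put
\begin{align*}
\Omega&=F^2+\{A,\{B,D\}\}-2\{B,D\}-\{A,B+D\}+2\delta_A(B-D)+2(\delta_D-\delta_B)A\ ,\\
\omega&=2(\mu_1+\mu_2)(\mu_3-\mu_4)^2+2(\mu_3+\mu_4)(\mu_1-\mu_2)^2-\Sigma^2\ .
\end{align*}

\begin{thm}
For all spins, the centralizer of $\mathfrak{sl}_2$ is the quotient of the Racah algebra by \eqref{eq:R}, \eqref{eq:M} and $\Omega=\omega$. The relations \eqref{eq:M} may be replaced by the relations $Z_X=0$ of Theorem \ref{th:pres}.
\end{thm}
\begin{proof}
We establish the counterparts of the identities on which Sections \ref{sec:R} and \ref{sec:irr} rest.

\emph{Centrality and symmetry.} Let $G=B-D$. Then $[G,A]=-2F$, $[\{B,D\},A]=\{F,G\}$ and $[A,F]=\{A,G\}-2\delta_A$. Hence $[\Omega,A]=[[A,F],G]-2\{F,G\}=0$. Using $\{A,\{B,D\}\}-\{B,\{D,A\}\}=[F,D]$, one finds that the cyclic shift subtracts $2(\Sigma+1)\delta_D$ from both $\Omega$ and $\omega$. So $\Omega$ is central and $\Omega-\omega$ is shift invariant.

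\emph{Tridiagonal relations.} Impose \eqref{eq:R}. Put $t_j=j^2$, $\nu_j=4j^2(4j^2-1)$ and
\[
\Phi(t)=t^4-2(\Sigma+1)t^3+\big((\Sigma+1)^2+2(\delta_D-\delta_B)\big)t^2-(\Omega+\Sigma^2)t+\delta_A^2\ .
\]
The analogue of \eqref{eq:F} is
\begin{equation}\label{eq:F1}
\begin{split}
\Phi(t)={}&\big(t^2-2(\mu_1+\mu_2)t+(\mu_1-\mu_2)^2\big)\big(t^2-2(\mu_3+\mu_4)t+(\mu_3-\mu_4)^2\big)\\
&-(\Omega-\omega)t\ .
\end{split}
\end{equation}
The first quadratic factor has the roots $(\sqrt{\mu_1}\pm\sqrt{\mu_2})^2$, and similarly for the second.

The first relation of \eqref{eq:Rac} gives $(\lambda_i-\lambda_{j+1})(\lambda_i-\lambda_{j-1})B_{i,j}=0$ for $i\neq j$. Together with the definition of $D$, it also gives
\begin{equation}\label{eq:TS1}
T_j+S_j=(\Sigma-\lambda_j)e_j\ ,\qquad \lambda_j(T_j-S_j)=\delta_Ae_j\ .
\end{equation}
The diagonal blocks of the second relation of \eqref{eq:Rac} and of $\Omega$ give
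\begin{align*}
(2j+3)U_j-(2j-1)L_j&=T_jS_j-\lambda_jT_j-\delta_Be_j\ ,\\
4j(2j+3)U_j+4(j+1)(2j-1)L_j&=4(\lambda_j-1)T_jS_j+2\delta_A(T_j-S_j)\\
&\quad+\big(2\lambda_j(\lambda_j-\Sigma+\delta_D-\delta_B)-\Omega\big)e_j\ .
\end{align*}
For $j>0$, substituting \eqref{eq:TS1} and solving for $L_j$ and $U_j$ gives \eqref{eq:LU}. For $j=0$, we have $L_0=0$ and $\delta_Ae_0=0$. The two equations then give $12U_0=-(\Omega+4\delta_B)e_0=\Phi(1)e_0$, so \eqref{eq:LU} holds again. Proposition \ref{pr:irr}(i) follows as before. Evaluating \eqref{eq:F1} at $v^2$ shows that $\Omega=\omega$ on each $V_k$.

\emph{Traces.} In an irreducible representation, we have
\[
\sum_{j\in I(u,v)}\lambda_j=N\Big(\frac{x^2}4+\frac{N^2}{12}-\frac13\Big)\ ,\qquad \sum_{j\in I(u,v)}\frac1{\lambda_j}=\frac{4N}{x^2-N^2}\quad(u>0)\ .
\]
With \eqref{eq:TS1}, this yields
\[
4(\Sigma+1)=x^2+y^2+z^2+N^2\ ,\qquad 16\delta_A=(x^2-N^2)(y^2-z^2)\ ,
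\]
and the shifts of the last equation. Both sides of that equation vanish if $u=0$. Thus $\Sigma$ and the $\delta_X$, viewed as polynomials in $\mu_1,\dots,\mu_4$, take the same values as at $\frac14(x^2,N^2,y^2,z^2)$. By \eqref{eq:F1} at that point and $\Phi(v^2)=0$, the roots of $\Phi$ are $t_u$, $t_v$ and $t_{(y\pm z)/2}$. Proposition \ref{pr:irr}(iii) follows as before.

\emph{Semisimplicity.} Now impose $\Omega=\omega$ as well. Give $A$ and $B$ degree $2$, $F$ degree $3$, and $K$ degree $0$. The associated graded algebra is commutative, $A$ and $B$ are nilpotent in it, and $F^2$ lies in the ideal that they generate. So $R_\Omega$ is a finitely generated $\CC[K]$-module. The formula for $\Sigma$ leaves finitely many values for $K$, so the proof of Proposition \ref{pr:fin} applies to $R_\Omega$. The proof of Proposition \ref{pr:ss} also applies, with $\tr(A+B+D)=N\Sigma$ in place of \eqref{eq:tr}.

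\emph{Conclusion.} Write $K=\lambda_k$ with $k\in\CC$. Then $(j_3+k+1)^2$ is a root of $\Phi$, which leads to \eqref{eq:multi} as in Step 1 of the proof of Theorem \ref{th:class}. Steps 2 to 4 are unchanged. Every irreducible representation of $R_\Omega$ other than the $V_k$ therefore has the intervals \eqref{eq:W}, up to a shift. Such a representation violates $Z_X=0$. It also violates \eqref{eq:M}: for $k=-\frac12$ by the first relation, and for $k\geq0$ by \eqref{eq:convex}, since $r\mapsto\lambda_r$ is strictly increasing and convex.
\end{proof}

\section{Conclusion and perspectives}

The centralizer of $\Usl$ in a threefold tensor product of irreducible representations has been described by generators and relations for all spins, both for $q$ not a root of unity and for $q=1$. The presentation conjectured in \cite{CVZ} is correct unless the coincidences \eqref{eq:exc} occur. These are possible because the relations \eqref{eq:M} only record differences of eigenvalues. The relations $Z_X=0$ avoid the difficulty.

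For given spins, Theorem \ref{th:conj} reduces the search for exceptional values of $q$ to a finite computation. We have not found a closed description of the triples of spins for which such values exist. Roots of unity other than $q=1$ have not been treated either, since the arguments use the diagonalizability of the intermediate Casimirs. It would also be natural to extend the semisimplicity criterion to the higher rank Askey--Wilson algebras \cite{CFPR}, in order to describe the centralizers of $n$-fold tensor products.

\end{document}
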